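\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Geometric Setup}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\Scb}{\overline{\mathrm{Sc}}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\hn}{\widehat\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

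\title[Dihedral rigidity without boundary conditions]
{Dihedral extremality and rigidity without boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Wang, Xie and Yu that compares scalar
curvatures, mean curvatures and dihedral angles under a spin map between
manifolds with polyhedral boundary. The proof covers all dimensions and all the
rigidity statements. We neither impose a boundary condition nor smooth the
boundary. Instead we add to the Dirac operator a potential with one summand for
each face. The comparison of dihedral angles then becomes a comparison between
the lengths of two vectors.
\end{abstract}
\maketitle

\section{Introduction}

Gromov proposed that lower bounds on scalar curvature can be detected by
comparing Riemannian polyhedra with Euclidean ones \cite{Gro14,Gro18}. For a
metric $g$ on a manifold with polyhedral boundary, let $\Sc(g)$ be the scalar
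curvature, $H_g(F_i)$ the mean curvature of a codimension one face $F_i$, and
$\theta_{ij}(g)$ the interior dihedral angle between adjacent faces $F_i$ and
$F_j$. The boundary of a Euclidean ball has positive mean curvature.

\begin{conjecture}[Gromov's dihedral extremality and rigidity conjectures]
\label{conj}
Let $(P,g_0)$ be a compact convex polyhedron in Euclidean $n$-space. Suppose a
smooth metric $g$ on $P$ satisfies $\Sc(g)\ge0$, $H_g(F_i)\ge 0$ and
$\theta_{ij}(g)\le\theta_{ij}(g_0)$. Then these inequalities are equalities,
and $g$ is flat.
\end{conjecture}

Li treated certain cones and prisms by minimal surface methods
\cite{Li20,Li19}. Wang, Xie and Yu \cite{WXY} approached the general case
through an index theory for Dirac operators on manifolds with polyhedral
boundary; see also \cite{WX}, and \cite{WXY3} for a shorter account in dimension
three. Brendle \cite{Bre} and Brendle--Wang \cite{BW} used smooth approximations
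of $P$ to handle matching angles and acute angles. Bi \cite{Bi} recently
extended that method to all convex polyhedra in $\R^n$.

The main theorem of \cite{WXY} goes well beyond Euclidean polyhedra. It allows
curved targets, nontrivial topology, and maps between manifolds of different
dimensions. Our purpose is to give a simple proof of that theorem. Recall that
$f\colon N\to M$ is \emph{spin} if $w_2(TN)=f^*w_2(TM)$, and that its
$\widehat A$-degree is $\deg_{\widehat A}(f)=\int_N\widehat A(N)\wedge f^*[M]$,
where $[M]$ is the fundamental class in $H^{\dim M}(M,\partial M)$. Polytope
maps are recalled in Section~\ref{sec:poly}. We write $f^\partial$ for the
restriction of $f$ to a codimension one face, and $\|\cdot\|$ for the operator
norm of a linear map.

\begin{setup}\label{setup}
Let $(N^n,\bar g)$ and $(M^m,g)$ be compact, connected, oriented Riemannian
manifolds with polyhedral boundary, and let $f\colon N\to M$ be a spin polytope
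map. Let $\bar F_i$ be the codimension one faces of $N$, and $F_i$ the
codimension one face of $M$ containing $f(\bar F_i)$. Assume that
\begin{enumerate}[label=(\alph*)]
\item $M$ has non-negative curvature operator, its faces have non-negative
second fundamental form, and its dihedral angles are less than $\pi$;
\item $\theta_{ij}(\bar g)\le\theta_{ij}(g)\circ f$ wherever $\bar F_i$ and
$\bar F_j$ are adjacent;
\item $\chi(M)\ne0$ and $\deg_{\widehat A}(f)\neq0$.
\end{enumerate}
Put $\Scb=\Sc(\bar g)$, $\Sc=\Sc(g)\circ f$, $\bar H_i=H_{\bar g}(\bar F_i)$ and
$H_i=H_g(F_i)\circ f$.
\end{setup}

\begin{theorem}[\cite{WXY}]\label{thm:special}
In Geometric Setup \ref{setup}, suppose that
\[
\|\wedge^2df\|\le1,\qquad \|df^\partial\|\le1,\qquad \Scb\ge\Sc,\qquad
\bar H_i\ge H_i .
\]
Then $\Scb=\Sc$, $\bar H_i=H_i$ and $\theta_{ij}(\bar g)=\theta_{ij}(g)\circ f$.
Moreover:
\begin{enumerate}[label=\textup{(\Roman*)}]
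\item if $\Ric(g)>0$ and $\|df\|\le1$, then $f$ is a Riemannian submersion;
\item the same is true if $0<\Ric(g)<\frac12\Sc(g)\,g$;
\item if $g$ is flat, then $\bar g$ is Ricci flat, and so flat when $n=3$.
\end{enumerate}
\end{theorem}

The scale invariant form of the theorem is as follows.

\begin{theorem}[\cite{WXY}]\label{thm:main}
In Geometric Setup \ref{setup}, suppose that
\begin{equation}\label{eq:hyp}
\Scb\ge\|\wedge^2df\|\,\Sc\qquad\text{and}\qquad
\bar H_i\ge\|df^\partial\|\,H_i .
\end{equation}
Then equality holds in \eqref{eq:hyp}, and
$\theta_{ij}(\bar g)=\theta_{ij}(g)\circ f$. Moreover:
\begin{enumerate}[label=\textup{(\Roman*)}]
\item if $n=m$, $\Ric(g)>0$ and $\Scb\ge\|df\|^2\,\Sc$, then
$\|df\|^2=\|\wedge^2df\|$ is a constant $\Lambda>0$, and
$f\colon(N,\Lambda\bar g)\to(M,g)$ is a Riemannian covering map;
\item the same is true if $n=m$ and $0<\Ric(g)<\frac12\Sc(g)\,g$;
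\item if $g$ is flat, then $\bar g$ is Ricci flat, and so flat when $n=3$.
\end{enumerate}
\end{theorem}

Connectedness is implicit in \cite{WXY}, and the rescaling in (I) and (II) is
recorded there by its effect on lengths, $\sqrt\Lambda$. Our argument also
recovers the flatness statement of \cite{WX,Bi}.

\begin{theorem}\label{thm:polyhedra}
Conjecture \ref{conj} holds in every dimension.
\end{theorem}

Here is the idea of the proof. Let $\bar\nu_i$ and $\nu_i$ extend the inner unit
normals of $\bar F_i$ and $F_i$. Let $\phi_i\ge0$ be a function that is
supported in a thin layer along $\bar F_i$ and blows up at $\bar F_i$. Set
\[
V=\sum_i\phi_i\nu_i,\qquad X=\sum_i\phi_i\bar\nu_i .
\]
We consider the operator $D+c(V)$ on the interior of $N$, where $D$ is the Dirac
operator on the spinor bundle of $TN\oplus f^*TM$. It needs no boundary
condition, and its index is read off at the zeros of a vector field on $M$. We
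write its Bochner formula in terms of the connection $\nabla-X$. The only term
that involves two faces at once is then
\begin{equation}\label{eq:gram}
|V|^2-|X|^2=\sum_{i,j}\phi_i\phi_j
\big(\ip{\nu_i}{\nu_j}-\ip{\bar\nu_i}{\bar\nu_j}\big),
\end{equation}
and the comparison of dihedral angles says that the brackets are non-negative.
Faces that meet only in codimension three or more are not covered by the
hypothesis. To deal with them we tilt the $\nu_i$ towards a common vector field,
at a cost that is small by Hardy's inequality. As the layers shrink, the zero
modes converge to a parallel section, and the theorems follow.

Formula \eqref{eq:gram} does the work of the conical analysis and the gluing
formula in \cite{WXY}. In the approach of \cite{Bre,BW,Bi}, it does the work of
rounding the polyhedron, estimating the second fundamental form of the rounded
edges, and interpolating the Gauss map across them. The domain here stays fixed,
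and the parity of the dimension plays no role. The only index theorem we quote
is the one for the spin Dirac operator on a closed manifold.

Several ingredients come from earlier work. The curvature estimates of
Section~\ref{sec:estimates} are due to Goette--Semmelmann \cite{GS} and Lott
\cite{Lott}, who proved such comparison theorems for closed manifolds and for
even dimensional manifolds with smooth boundary. The scale invariant form and
the conformal argument in Section~\ref{sec:proofs} go back to Listing
\cite{Lis}. Deforming the normals towards one inward vector field is an idea of
\cite{WXY}. Doing so by a contraction of the sphere, with a logarithmic cutoff
near the codimension three faces, is the device of Bi \cite{Bi}, and
Lemma~\ref{lem:tilt} is a variant of it. Obtaining a parallel spinor from
estimates with small boundary errors follows \cite{WXY,Bre}, and the derivation
of the angle equalities from that spinor follows \cite{WX}. Dirac operators with
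potentials are used in scalar curvature comparison in \cite{CZ,WXYcube}, among
other places, and it is well known that a large potential imitates a local
boundary condition \cite{BM}. The index is computed by Witten's localization
\cite{Wit}, as is done for smooth boundaries in \cite[Appendix A]{CHZ}. The new
point is the potential $V$ together with the identity \eqref{eq:identity}, in
which \eqref{eq:gram} appears.

The paper has four further sections. Section~\ref{sec:estimates} contains the
pointwise curvature estimates, and Section~\ref{sec:index} the index
computation. In Section~\ref{sec:parallel} we construct the potential and the
parallel section. The theorems are deduced in Section~\ref{sec:proofs}.

\section{Estimates of scalar curvature and mean curvature}\label{sec:estimates}

In Sections \ref{sec:estimates}--\ref{sec:parallel} we assume Geometric Setup
\ref{setup} and \eqref{eq:hyp}.

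\subsection{Manifolds with polyhedral boundary}\label{sec:poly}

A manifold with polyhedral boundary has a smooth atlas of charts onto open
subsets of Euclidean polyhedra. All dihedral angles of $N$ and $M$ are less than
$\pi$, so the local models are convex. From now on a \emph{face} means a closed
face of codimension one.\footnote{We write as if no face meets itself. If one
does, let $i$ run over the local branches of the faces. Every object below either
belongs to one branch, or is a sum or a minimum over the branches, so nothing
changes.} Let $N^\circ$ be the interior of $N$, and let $Z\subset N$ be the
union of the strata of codimension at least three.

A \emph{polytope map} is Lipschitz, is smooth on $N\setminus Z$, and sends the
stratum of each codimension into the stratum of the same codimension. (A further
regularity condition is imposed in \cite{WXY}; we do not need it.) Statements
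that involve $df$ refer to $N\setminus Z$.

By patching affine functions with a partition of unity, choose smooth functions
$u_i\ge0$ on $N$ with $u_i^{-1}(0)=\bar F_i$ and $du_i\ne0$ along $\bar F_i$.
Near $\bar F_i$ put $\bar\nu_i=\nabla u_i/|\nabla u_i|$. Extend the inner unit
normal of $F_i$ to a smooth unit vector field near $F_i$, and let $\nu_i$ be its
pull-back, a section of $f^*TM$ near $\bar F_i$. Inner normals at a dihedral
angle $\theta<\pi$ have inner product $-\cos\theta$. Hence assumption (b) says
that
\begin{equation}\label{eq:angle}
|\nu_i-\nu_j|\le|\bar\nu_i-\bar\nu_j|\qquad\text{on }
(\bar F_i\cap\bar F_j)\setminus Z .
\end{equation}

By convexity of the local models, there are smooth vector fields $\bar\xi$ on
$N$ and $\xi$ on $M$ that point strictly inward along every face. We arrange
that $\xi$ has finitely many zeros $p$, and that
\begin{equation}\label{eq:zeros}
\xi(x)=(\sigma_px_1,x_2,\dots,x_m),\qquad\sigma_p=\pm1,
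\end{equation}
in oriented coordinates centered at $p$. After moving the zeros slightly, Sard's
theorem lets us assume that they are regular values of $f$. The pull-back of
$\xi$ to $N$ is also denoted by $\xi$. Multiply $u_i$, $\bar\xi$ and $\xi$ by
large constants, and fix $\eps_0\in(0,1)$ so small that
\begin{equation}\label{eq:inward}
|\nabla u_i|\ge1,\qquad\ip{\bar\xi}{\bar\nu_i}\ge1,\qquad\ip{\xi}{\nu_i}\ge1
\qquad\text{on }U_i=\{u_i\le\eps_0\}.
\end{equation}
Put $u=\min(\eps_0,u_1,u_2,\dots)$. This is a Lipschitz function that vanishes
exactly on $\partial N$. Since $f$ is Lipschitz, $\nabla\nu_i$ and $\nabla\xi$
are bounded.

\subsection{Pointwise estimates}

The assumption $\deg_{\widehat A}(f)\ne0$ forces $n-m$ to be even and
non-negative. Let $S=S^+\oplus S^-$ be the complex spinor bundle of
$TN\oplus f^*TM$ over $N\setminus Z$, with its spin connection. Write $\bar c(e)$
for Clifford multiplication by $e\in TN$. Write $c(v)$ for $\sqrt{-1}$ times
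Clifford multiplication by $v\in f^*TM$. These operators are odd, and
\[
\bar c(e)^*=-\bar c(e),\quad \bar c(e)^2=-|e|^2,\quad
c(v)^*=c(v),\quad c(v)^2=|v|^2,\quad \bar c(e)c(v)=-c(v)\bar c(e).
\]
In particular, $\bar c(e)c(v)$ is a self-adjoint involution when $e$ and $v$ are
unit vectors.

Let $D=\sum_k\bar c(e_k)\nabla_{e_k}$, where $\{e_k\}$ is a local orthonormal
frame of $TN$. At each point, write the curvature operator of $M$ as
$\sum_\alpha\omega_\alpha\otimes\omega_\alpha$ with $2$-forms $\omega_\alpha$.
The Lichnerowicz formula \cite[II.8]{LM} reads
\[
D^2=\nabla^*\nabla+\cR,\qquad
\cR=\frac{\Scb}4-\frac12\sum_\alpha (f^*\omega_\alpha)\cdot\omega_\alpha\cdot{},
\]
where the dots denote Clifford multiplication by $2$-forms of $TN$ and of
$f^*TM$. The endomorphism $\cR$ is bounded.

Let $\mu_1\ge\dots\ge\mu_m\ge0$ be the singular values of $df$, and
$v_1,\dots,v_m$ a corresponding orthonormal basis of $f^*TM$. Let $K_{kl}\ge0$
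be the sectional curvature of $v_k\wedge v_l$, with $K_{kk}=0$.

\begin{lemma}\label{lem:scalar}
We have
\[
4\cR\ \ge\ \Scb-\Big(\Sc\sum_{k,l}\mu_k^2\mu_l^2K_{kl}\Big)^{1/2}
\ \ge\ \Scb-\|\wedge^2df\|\,\Sc\ \ge\ 0 .
\]
\end{lemma}

\begin{proof}
A $2$-form $\omega$ acts skew-adjointly, with square
$-|\omega|^2+\omega\wedge\omega$. The Bianchi identity says that
$\sum_\alpha\omega_\alpha\wedge\omega_\alpha=0$, and the same then holds for the
pull-backs. Therefore
\[
\sum_\alpha|\omega_\alpha\cdot\psi|^2=\frac{\Sc}2|\psi|^2,\qquad
\sum_\alpha|(f^*\omega_\alpha)\cdot\psi|^2
=\frac12\sum_{k,l}\mu_k^2\mu_l^2K_{kl}\,|\psi|^2 .
\]
The first inequality follows by Cauchy--Schwarz. The second holds because
$\mu_k\mu_l\le\|\wedge^2df\|$ for $k\ne l$ and $\sum_{k,l}K_{kl}=\Sc$.
\end{proof}

On $U_i\setminus Z$, choose the frame with $e_n=\bar\nu_i$, and define
\[
\gamma_i=\bar c(\bar\nu_i)c(\nu_i),\qquad
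h_i=-\dv\bar\nu_i-\Big\|\sum_{k<n}\bar c(e_k)c(\nabla_{e_k}\nu_i)\Big\| .
\]
The function $h_i$ is bounded and locally Lipschitz on $U_i\setminus Z$.

\begin{lemma}\label{lem:mean}
On $\bar F_i\setminus Z$ we have $h_i\ge\bar H_i-\|df^\partial\|H_i\ge0$.
\end{lemma}

\begin{proof}
On the face, $-\dv\bar\nu_i=\bar H_i$. Let $\kappa_q\ge0$ be the principal
curvatures of $F_i$, with orthonormal principal directions $w_q$. Then
\[
\sum_{k<n}\bar c(e_k)c(\nabla_{e_k}\nu_i)
=-\sum_q\kappa_q\,\bar c\big((df^\partial)^*w_q\big)c(w_q),
\]
and the right side has norm at most
$\|df^\partial\|\sum_q\kappa_q=\|df^\partial\|H_i$.
\end{proof}

\section{Index theory for Dirac operators with singular potentials}
\label{sec:index}

In this section we show that a potential which blows up at $\partial N$ makes
the Dirac operator Fredholm, and we compute the index. For sections and
functions on $N^\circ$, $\|\cdot\|$ is the $L^2$-norm.

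\subsection{Essential self-adjointness}

\begin{definition}
A locally Lipschitz section $W$ of $f^*TM$ over $N^\circ$ is \emph{admissible}
if, for some constant $C$,
\[
C^{-1}u^{-2}\le|W|\le Cu^{-2}\quad\text{and}\quad|\nabla W|\le Cu^{-3}
\qquad\text{near }\partial N .
\]
We put $B_W=D+c(W)$. We denote by $\cH$ the completion of
$C_c^\infty(N^\circ,S)$ in the norm
$\|\psi\|_{\cH}=\|\nabla\psi\|+\|u^{-2}\psi\|$.
\end{definition}

Since $c(W)$ anticommutes with $\bar c$, we have
\begin{equation}\label{eq:bochner}
\|B_W\psi\|^2=\|\nabla\psi\|^2+\int_N\Big\langle
\Big(\cR+|W|^2+\sum_k\bar c(e_k)c(\nabla_{e_k}W)\Big)\psi,\psi\Big\rangle
\end{equation}
for compactly supported $\psi$, and hence for all $\psi\in\cH$. The
integrations by parts in Section~\ref{sec:parallel} extend to $\cH$ by density
in the same way.

\begin{lemma}\label{lem:sa}
If $W$ is admissible, then $B_W$ is self-adjoint on $\cH$ and has compact
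resolvent.
\end{lemma}

\begin{proof}
Near $\partial N$, the term $|W|^2$ dominates $|\nabla W|$. As $\cR$ is bounded,
\eqref{eq:bochner} gives
\begin{equation}\label{eq:garding}
\|\psi\|_{\cH}\le C\big(\|B_W\psi\|+\|\psi\|\big).
\end{equation}
So $B_W$ is closed and symmetric on $\cH$. The inclusion $\cH\subset L^2$ is
compact, by the Rellich lemma on compact subsets of $N^\circ$ and the bound
$\int_{u<t}|\psi|^2\le t^4\|\psi\|_{\cH}^2$.

Suppose that $\psi\in L^2$ and that $B_W\psi\in L^2$ as a distribution. Then
$\psi\in H^1_{\mathrm{loc}}$ by elliptic regularity. Apply \eqref{eq:garding} to
$(u-t)_+\psi$ and let $t\to0$. This shows that $\psi/u\in L^2$. The cutoff
functions $\zeta_t=\min(1,(u/t-1)_+)$ have gradients bounded by $C/u$ and
supported in $\{u\le2t\}$. Hence $\zeta_t\psi\to\psi$ in the graph norm, and
$\psi\in\cH$.
\end{proof}

\subsection{The Fredholm index}

The operator $B_W$ is odd. Let $\Ind(B_W)$ be the index of its part from $S^+$
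to $S^-$.

\begin{proposition}\label{prop:index}
Let $W$ be admissible and supported in $\bigcup_iU_i$, with $\ip{W}{\xi}\ge0$.
Then $\Ind(B_W)=\pm\chi(M)\deg_{\widehat A}(f)$. In particular, $B_W$ has a
nonzero kernel in $\cH$.
\end{proposition}

\begin{proof}
Put $W'=W+\xi$. The potentials $W+s\xi$ for $0\le s\le1$, and $TW'$ for
$T\ge1$, are admissible. They give a norm continuous path of Fredholm operators
$\cH\to L^2$. So it suffices to find the index of $B_T=B_{TW'}$ for large $T$.

Since $|W'|\ge|\xi|$, the zero set of $W'$ is the union of the closed manifolds
$Y_p=f^{-1}(p)\subset N^\circ$, where $p$ runs over the zeros of $\xi$. Over a
small coordinate ball $O_p$ around $p$, the map $f$ is a projection
$Y_p\times O_p\to O_p$, and $W=0$ there. Deform the metrics on compact subsets
of the interiors so that $O_p$ is Euclidean and $Y_p\times O_p$ is a Riemannian
product. Formula \eqref{eq:bochner} and Lemma~\ref{lem:sa} persist during this
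deformation, with $\cR$ bounded, so the index does not change.

Near $\bigcup_pY_p$, the operator $B_T$ now agrees with the model operator
$B_T'=D+Tc(\xi)$ on $\coprod_pY_p\times\R^m$, where $\xi$ is given by
\eqref{eq:zeros} on all of $\R^m$. The spin structure of $TN\oplus f^*TM$
induces one on $Y_p$. The spinor bundle of the model is the graded tensor
product of that of $Y_p$ with the $2^m$-dimensional spinor module $S_0$ of
$\R^m\oplus\R^m$. We have
\[
(B'_T)^2=D_{Y_p}^2+\sum_{k=1}^m\big(-\partial_k^2+T^2x_k^2+T\tau_k\big),
\]
where $\tau_1=\sigma_p\bar c(\partial_1)c(\partial_1)$ and
$\tau_k=\bar c(\partial_k)c(\partial_k)$ for $k>1$. The $\tau_k$ are commuting
involutions whose joint eigenspaces in $S_0$ are lines. Their product is
$\sigma_p$ times the grading of $S_0$, up to a sign that depends only on $m$.
Thus the sum of harmonic oscillators above has a one dimensional kernel, of
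parity $\pm\sigma_p$, and its other eigenvalues are at least $2T$.

It follows that the nonzero eigenvalues of $(B_T')^2$ are at least $2\lambda$,
for some $\lambda>0$ independent of $T\ge1$. It also follows that
\[
\Ind(B_T')=\pm\sum_p\sigma_p\Ind(D_{Y_p})=\pm\chi(M)\deg_{\widehat A}(f).
\]
For the last step, the Atiyah--Singer theorem gives
$\Ind(D_{Y_p})=\widehat A(Y_p)$. This equals $\deg_{\widehat A}(f)$, because
$Y_p$ is dual to $f^*[M]$ and has trivial normal bundle. The Poincar\'e--Hopf
theorem for the inward field $\xi$ gives $\sum_p\sigma_p=(-1)^m\chi(M)$.

It remains to compare the two operators. Fix a cutoff function $\zeta$ that is
supported in $\bigcup_pY_p\times O_p$ and equals $1$ near $\bigcup_pY_p$. Let
$B$ be either $B_T$ or $B_T'$, with $W'=\xi$ in the second case. In both cases
$|\nabla W'|\le C(1+|W'|^2)$. So if $\|B\psi\|^2\le\lambda\|\psi\|^2$, then
\eqref{eq:bochner} gives
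\[
(T^2-CT)\|W'\psi\|^2\le CT\|\psi\|^2 .
\]
As $|W'|$ is bounded below where $\zeta\ne1$, we get, uniformly in such $\psi$
as $T\to\infty$,
\[
\|\zeta\psi\|\ge(1-o(1))\|\psi\|,\qquad
\|B(\zeta\psi)\|\le\|B\psi\|+o(1)\|\psi\| .
\]
The section $\zeta\psi$ lies in the domains of both operators. Apply the min-max
principle in both directions. For large $T$, the number of eigenvalues of
$B_T^2$ in $[0,\lambda]$ on $S^\pm$ equals the dimension of the kernel of $B_T'$
on $S^\pm$. The nonzero eigenvalues of $B_T^2$ have the same multiplicity on
$S^+$ and on $S^-$. Hence $\Ind(B_T)=\Ind(B_T')$.
\end{proof}

\section{Existence of a parallel section}\label{sec:parallel}

The three theorems of the introduction will follow from the next one.

\begin{theorem}\label{thm:parallel}
There is a nonzero parallel section $\psi$ of $S$ over $N\setminus Z$ such that
$\gamma_i\psi=\psi$ on each $\bar F_i\setminus Z$. Furthermore, $h_i=0$ on
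$\bar F_i\setminus Z$.
\end{theorem}

The construction uses two small parameters. We choose $\delta<1/2$ first, and
then $\eps<\eps_0$ small in terms of $\delta$. In this section, constants $C$
depend on neither parameter, and constants $C_\delta$ do not depend on $\eps$.

\subsection{The potential}

Define Lipschitz functions on $N$ by
\[
r=\min\big(\tfrac12,\operatorname{dist}(\cdot,Z)\big),\qquad
\rho=\max\big(r,e^{-1/\delta^2}\big),\qquad a=\delta\log(1/\rho),
\]
with $r=\frac12$ if $Z$ is empty. Then $a>0$ everywhere, $a=1/\delta$ on $Z$,
and $a+|\nabla a|\le2\delta/\rho$. On $U_i$, set
\[
\eta_i=\frac{\nu_i+a\xi}{|\nu_i+a\xi|}.
\]
By \eqref{eq:inward}, we have $1+a\le|\nu_i+a\xi|\le1+a|\xi|$ and
$\ip{\eta_i}{\xi}\ge1$. Differentiating the definition gives
\begin{equation}\label{eq:close}
|\eta_i-\nu_i|+|\nabla\eta_i-\nabla\nu_i|\le C(a+|\nabla a|)\le C\delta/\rho .
\end{equation}

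\begin{lemma}\label{lem:tilt}
For small $\delta$, and $\eps$ small in terms of $\delta$, we have
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\ip{\eta_i}{\eta_j}\ge\ip{\bar\nu_i}{\bar\nu_j}$ on
$\{u_i\le\eps\}\cap\{u_j\le\eps\}$, for all $i$ and $j$;
\item $h_i\ge-C\delta/\rho$ on $\{u_i\le\eps\}\setminus Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $i\ne j$. The nearest point projection onto the ball of radius $1+a$ is
$1$-Lipschitz, so
\[
|\eta_i-\eta_j|\le\frac{|\nu_i-\nu_j|}{1+a}.
\]
On the compact set $\bar F_i\cap\bar F_j$, the function $|\bar\nu_i-\bar\nu_j|$
is positive, and therefore greater than $2\delta$ for small $\delta$. It follows
that $|\eta_i-\eta_j|<|\bar\nu_i-\bar\nu_j|$ on this set: off $Z$ by
\eqref{eq:angle} and $a>0$, and on $Z$ because $a=1/\delta$. By continuity, the
inequality holds on $\{u_i\le\eps\}\cap\{u_j\le\eps\}$ for small $\eps$.

(ii) On the compact set $\{r\ge\delta\}\cap\{u_i\le\eps\}$, Lemma~\ref{lem:mean}
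and continuity give $h_i\ge-\delta$ for small $\eps$. Where $r<\delta$, we have
$\rho\le\delta$ and $h_i\ge-C$.
\end{proof}

Let $\phi(t)=(t^{-2}-\eps^{-2})_+$ for $t>0$. This function is non-increasing
and satisfies $|\phi'|\ge2\phi/\eps$. Define
\[
\phi_i=\phi(u_i),\qquad\Phi=\sum_i\phi_i,\qquad
V=\sum_i\phi_i\eta_i,\qquad X=\sum_i\phi_i\bar\nu_i .
\]
Then $\ip{V}{\xi}\ge\Phi$ and $\ip{X}{\bar\xi}\ge\Phi$. In particular $V$ is
admissible, and Proposition~\ref{prop:index} applies to it.

\subsection{The main estimate}

Define a connection $\hn$ on $S$, and non-negative endomorphisms $G_i$ over
$U_i\setminus Z$, by
\[
\hn_e\psi=\nabla_e\psi-\ip{X}{e}\psi,\qquad G_i=(h_i)_++1-\gamma_i .
\]
The $G_i$ do not depend on $\delta$ or $\eps$. For $\psi\in\cH$, put
\[
E(\psi)=\|\hn\psi\|^2+\sum_i\int_N\phi_i\ip{G_i\psi}{\psi}.
\]

\begin{proposition}\label{prop:main}
For small $\delta$, and $\eps$ small in terms of $\delta$, every $\psi\in\cH$
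satisfies
\[
E(\psi)\le\|B_V\psi\|^2+C\delta\int_N\frac{\Phi}{\rho}\,|\psi|^2 .
\]
\end{proposition}

\begin{proof}
Integration by parts gives
$\|\hn\psi\|^2=\|\nabla\psi\|^2+\int_N(\dv X+|X|^2)|\psi|^2$. Subtracting this
from \eqref{eq:bochner}, we obtain
\begin{equation}\label{eq:identity}
\|B_V\psi\|^2=\|\hn\psi\|^2+
\int_N\Big\langle\Big(\cR+|V|^2-|X|^2+\sum_iQ_i\Big)\psi,\psi\Big\rangle ,
\end{equation}
where, with $\widetilde\gamma_i=\bar c(\bar\nu_i)c(\eta_i)$,
\[
Q_i=|\phi'(u_i)|\,|\nabla u_i|\,(1-\widetilde\gamma_i)
+\phi_i\Big(-\dv\bar\nu_i+\sum_{k=1}^n\bar c(e_k)c(\nabla_{e_k}\eta_i)\Big).
\]
We have $\cR\ge0$ by Lemma~\ref{lem:scalar}, and $|V|^2\ge|X|^2$ by
Lemma~\ref{lem:tilt}(i). So it suffices to show that
$Q_i\ge\phi_i(G_i-C\delta/\rho)$.

Take $e_n=\bar\nu_i$, and let $\psi'=\frac12(1-\widetilde\gamma_i)\psi$. The
first term of $Q_i$ contributes at least $4\eps^{-1}\phi_i|\psi'|^2$ to
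$\ip{Q_i\psi}{\psi}$. Since $\nabla_{e_n}\eta_i\perp\eta_i$, the summand with
$k=n$ anticommutes with $\widetilde\gamma_i$. It therefore contributes at least
\[
-C_\delta\phi_i|\psi||\psi'|\ge
-\phi_i\big(2\eps^{-1}|\psi'|^2+C_\delta^2\eps|\psi|^2\big).
\]
Choose $\eps$ with $C_\delta^2\eps\le\delta$. Then these two contributions add
up to at least
\[
\phi_i\big(2|\psi'|^2-\delta|\psi|^2\big)
=\phi_i\ip{(1-\widetilde\gamma_i-\delta)\psi}{\psi}
\ge\phi_i\ip{(1-\gamma_i-C\delta/\rho)\psi}{\psi},
\]
where we used \eqref{eq:close}. By \eqref{eq:close} and
Lemma~\ref{lem:tilt}(ii), the remaining terms of $Q_i$ are bounded below by
$\phi_i\big((h_i)_+-C\delta/\rho\big)$.
\end{proof}

\subsection{Passing to the limit}

Let $G$ be a bounded self-adjoint endomorphism of $S$ that is locally Lipschitz
with bounded covariant derivative. Integrating the divergence of
$\ip{G\psi}{\psi}\bar\xi$ gives, for $\psi\in\cH$,
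\begin{equation}\label{eq:parts}
\int_N\ip{(\nabla_{\bar\xi}G+G\dv\bar\xi)\psi}{\psi}
+2\int_N\ip{X}{\bar\xi}\ip{G\psi}{\psi}
+2\operatorname{Re}\int_N\ip{\hn_{\bar\xi}\psi}{G\psi}=0 .
\end{equation}
When $G$ is a Lipschitz function $\beta\ge0$, this implies
\[
\int_N\big(2\beta\Phi+\bar\xi(\beta)\big)|\psi|^2
\le C\int_N\beta\,|\psi|\big(|\psi|+|\hn\psi|\big).
\]
Take first $\beta=1/\rho$, for which $|\nabla\beta|\le\rho^{-2}$. Then take
$\beta=\min(u,t)$ with $t<\eps_0$, for which $\bar\xi(\beta)\ge1$ almost
everywhere on $\{u<t\}$ by \eqref{eq:inward}. We get
\begin{align}
\int_N\frac\Phi\rho\,|\psi|^2&\le C\big(\|\psi/\rho\|^2+\|\hn\psi\|^2\big),
\label{eq:trace}\\
\int_{u<t}|\psi|^2&\le Ct\big(\|\psi\|^2+\|\hn\psi\|^2\big).\label{eq:tight}
\end{align}

\begin{lemma}\label{lem:compact}
Let $\eps_k\to0$, and let $\psi_k\in\cH$ satisfy $\|\psi_k\|=1$ and
$E(\psi_k)\to E_\infty<\infty$, where $E(\psi_k)$ is defined with
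$\eps=\eps_k$. Then a subsequence converges in $L^2(N)$ to a section $\psi$ with
$\|\psi\|=1$ and $\|\nabla\psi\|^2\le E_\infty$.
\end{lemma}

\begin{proof}
On each compact subset of $N^\circ$ we have $\hn=\nabla$ for large $k$. So a
subsequence converges weakly in $H^1_{\mathrm{loc}}$ and strongly in
$L^2_{\mathrm{loc}}$, and the limit satisfies $\|\nabla\psi\|^2\le E_\infty$. By
\eqref{eq:tight}, the convergence holds in $L^2(N)$.
\end{proof}

We also need Hardy's inequality in the form
\begin{equation}\label{eq:hardy}
\|v/r\|^2\le C\big(\|v\|^2+\|\nabla v\|^2\big)
\qquad\text{for all functions }v\in H^1(N^\circ).
\end{equation}
To prove it, localize to a chart. A convex polyhedron is a Lipschitz domain, so
$v$ extends to $\R^n$ with controlled $H^1$-norm \cite[Chapter VI]{Stein}. In
the chart, $Z$ lies in finitely many affine subspaces of codimension three.
Apply the classical inequality
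$\int_{\R^3}v^2/|x|^2\le4\int_{\R^3}|\nabla v|^2$ on the slices orthogonal to
each of them.

\begin{proof}[Proof of Theorem \ref{thm:parallel}]
Fix a small $\delta$. For each small $\eps$, Proposition~\ref{prop:index}
provides $\psi_\eps\in\cH$ with $B_V\psi_\eps=0$ and $\|\psi_\eps\|=1$.
Proposition~\ref{prop:main} and \eqref{eq:trace} give
$E(\psi_\eps)\le C\delta\big(\|\psi_\eps/\rho\|^2+E(\psi_\eps)\big)$. As
$\delta$ is small, it follows that
\[
E(\psi_\eps)\le C\delta\,\|\psi_\eps/\rho\|^2 .
\]
The function $1/\rho$ is bounded for fixed $\delta$. So along a sequence
$\eps\to0$, the numbers $E(\psi_\eps)$ have a finite limit $E_\delta$, and the
sections $\psi_\eps$ have a limit $\psi^\delta$ as in Lemma~\ref{lem:compact}.
Applying \eqref{eq:hardy} to $|\psi^\delta|$, we find
\[
E_\delta\le C\delta\,\|\psi^\delta/r\|^2\le C\delta\,(1+E_\delta).
\]
Hence $E_\delta\to0$ as $\delta\to0$.

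We can therefore choose $\eps_k\to0$ and $\psi_k\in\cH$ with $\|\psi_k\|=1$ and
$E(\psi_k)\to0$. By Lemma~\ref{lem:compact}, we may assume that $\psi_k$
converges in $L^2(N)$ to a nonzero parallel section $\psi$. It extends smoothly
to $N\setminus Z$, since the connection is smooth there, and it has constant
length.

Let $\zeta\ge0$ be a smooth function whose support lies in $U_i$ and is disjoint
from $Z$ and from the other faces. Apply \eqref{eq:parts} to $\psi_k$ with
$G=\zeta G_i$. For large $k$ we have $X=\phi_i\bar\nu_i$ on the support of
$\zeta$. So the last two terms of \eqref{eq:parts} tend to zero, because
$E(\psi_k)\to0$. As $\psi$ is parallel, the limit of the first term gives
\[
0=\int_N\dv\big(\zeta\ip{G_i\psi}{\psi}\bar\xi\big)
=-\int_{\bar F_i}\zeta\,\ip{\bar\xi}{\bar\nu_i}\ip{G_i\psi}{\psi}.
\]
Thus $\ip{G_i\psi}{\psi}=0$ on the interior of the face, and by continuity on
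$\bar F_i\setminus Z$. This means that $\gamma_i\psi=\psi$ and $h_i\le0$ there.
Lemma~\ref{lem:mean} now gives $h_i=0$.
\end{proof}

\section{Proofs of Theorems \ref{thm:special}, \ref{thm:main} and
\ref{thm:polyhedra}}\label{sec:proofs}

Let $\psi$ be the section from Theorem~\ref{thm:parallel}, normalized so that
$|\psi|\equiv1$. Put $\Lambda=\|\wedge^2df\|$. Since $\psi$ is parallel,
$\cR\psi=0$. So the scalar inequalities in Lemma~\ref{lem:scalar} are
equalities, which means that
\begin{equation}\label{eq:equality}
\Scb=\Lambda\,\Sc,\qquad\text{and}\qquad
\mu_k\mu_l=\Lambda\ \text{ whenever }K_{kl}>0 .
\end{equation}

\begin{lemma}\label{lem:conformal}
Suppose that $\Ric(g)>0$. Consider a point of $N\setminus Z$ where $\Lambda>0$,
and where either $\|df\|^2\le\Lambda$ or $\Ric(g)<\frac12\Sc(g)\,g$. At this
point $\mu_1=\dots=\mu_m=\sqrt\Lambda$.
\end{lemma}

\begin{proof}
In the second case, $\sum_{k,l\ge2}K_{kl}=\Sc-2\Ric(v_1,v_1)>0$. So
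\eqref{eq:equality} gives $\mu_1\mu_2=\Lambda=\mu_k\mu_l\le\mu_2^2$ for some
$k,l\ge2$, and hence $\mu_1^2=\Lambda$. In both cases, then, every $\mu_k$ is at
most $\sqrt\Lambda$. Since $\Ric(g)>0$, for each $k$ there is an $l$ with
$K_{kl}>0$. Then $\mu_k\mu_l=\Lambda$, which forces $\mu_k=\sqrt\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The equality of scalar curvatures is in \eqref{eq:equality}. The equality of
mean curvatures follows from $h_i=0$ and Lemma~\ref{lem:mean}.

For the angles, consider the function
$b_i=|(1-\gamma_i)\psi|=|\bar c(\bar\nu_i)\psi+c(\nu_i)\psi|$. It has bounded
gradient and vanishes on $\bar F_i\setminus Z$, so it tends to zero at every
point of $\bar F_i$. The Clifford relations give
\[
\ip{\bar\nu_i}{\bar\nu_j}
=\operatorname{Re}\ip{\bar c(\bar\nu_i)\psi}{\bar c(\bar\nu_j)\psi},\qquad
\ip{\nu_i}{\nu_j}=\operatorname{Re}\ip{c(\nu_i)\psi}{c(\nu_j)\psi}.
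\]
These two numbers differ by at most $b_i+b_j$. So they agree on all of
$\bar F_i\cap\bar F_j$, and in particular the dihedral angles agree.

We turn to (I) and (II). In case (I), the hypothesis and \eqref{eq:equality}
give $\|df\|^2\le\Lambda$, so Lemma~\ref{lem:conformal} applies in both cases.
The function $\Lambda=\Scb/\Sc$ is smooth off $Z$ and extends to a Lipschitz
function on $N$. It is positive somewhere, since $f$ has nonzero degree. On
$\{\Lambda>0\}\setminus Z$, write $\Lambda=e^{2w}$, so that
$f^*g=e^{2w}\bar g$. The formulas for a conformal change of metric are
\[
e^{2w}\Sc=\Scb-2(n-1)\Delta w-(n-1)(n-2)|\nabla w|^2,\qquad
e^wH_i=\bar H_i-(n-1)\bar\nu_i(w).
\]
With the equalities already proved, they become
\[
\dv\big(e^{(n-2)w/2}\nabla w\big)=0,\qquad
\bar\nu_i(w)=0\ \text{ on the faces}.
\]
For $t\in\R$, the vector field $(w-t)_+e^{(n-2)w/2}\nabla w$, extended by zero,
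is bounded and tangent to the faces. The divergence theorem applies to it,
because cutting off at distance $s$ from $Z$ causes an error $O(s^2)$. It gives
$\int_{w>t}e^{(n-2)w/2}|\nabla w|^2=0$ for every $t$. Hence $\Lambda$ is a
positive constant, and $f^*g=\Lambda\bar g$.

The map $f\colon(N^\circ,\Lambda\bar g)\to(M^\circ,g)$ is now a proper local
isometry, and so a covering. Let $O\subset M$ be a small open set that is convex
in a chart. The preimage of $O\cap M^\circ$ splits into sheets. The inverse of
$f$ on each sheet is Lipschitz, so it extends to $O$. Every point of $f^{-1}(O)$
has small neighborhoods that meet $N^\circ$ in a connected set, so it lies in
the closure of exactly one sheet. Thus $O$ is evenly covered. Finally, $f$ and
its local inverses are smooth up to the boundary, since in charts the second
derivatives of an isometry are expressed by its first derivatives and the
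Christoffel symbols. This proves (I) and (II).

For (III), the curvature $R^S$ of $S$ comes from $TN$ alone. The contracted
Bianchi identity then gives
\[
0=\sum_k\bar c(e_k)R^S(e_k,e)\psi=\tfrac12\bar c\big(\Ric_{\bar g}(e)\big)\psi
\qquad\text{for all }e\in TN .
\]
So $\bar g$ is Ricci flat. In dimension three this implies that it is flat.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:special}]
Since $\Sc\ge0$ and $H_i\ge0$, the hypotheses imply \eqref{eq:hyp}. By
Theorem~\ref{thm:main}, $\Scb=\Lambda\,\Sc\le\Sc\le\Scb$, and in the same way
$\bar H_i=H_i$. That theorem also gives the equality of angles and (III). In
cases (I) and (II) we have $\Sc>0$, so $\Lambda=1$. By
Lemma~\ref{lem:conformal}, $\mu_1=\dots=\mu_m=1$, which says that $f$ is a
Riemannian submersion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polyhedra}]
Theorem~\ref{thm:main} applies to the identity map $(P,g)\to(P,g_0)$ and gives
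the equalities. To prove flatness, let $L$ be the space of constant vectors
$v\in\R^n$ for which there is a vector field $Y_v$ with
$\bar c(Y_v)\psi=c(v)\psi$. Such a field is unique and has length $|v|$. Since
$\psi$ and $v$ are parallel, a solution at one point extends by parallel
transport to a parallel solution everywhere. On the $i$-th face we have
$\bar c(-\bar\nu_i)\psi=c(\nu_i)\psi$, so $L$ contains every Euclidean face
normal. These normals span $\R^n$, because $P$ is compact. Hence $(P,g)$ has a
parallel frame, and $g$ is flat.
\end{proof}

\end{document}
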